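\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true,colorlinks]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Gauss curvature flow in hyperbolic manifolds]{Volume preserving Gauss curvature flow and constant Gauss curvature hypersurfaces in hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume preserving flow by an arbitrary positive power of the Gauss curvature in the convex cocompact ends of a hyperbolic manifold of dimension $n+1\geq3$. Suppose that the faces of the core have dimension at least $n/2$, which is automatic for $n=2$. We prove that every convex hypersurface surrounding the core flows smoothly for all time and converges to a hypersurface of constant Gauss curvature. The threshold $n/2$ is sharp: for every smaller positive dimension there are convex hypersurfaces which reach the core in finite time. Under the same hypothesis the top quermassintegral has a smooth minimizer for every prescribed volume, which extends Labourie's constant curvature surfaces to higher dimensions. We also obtain a sharp Alexandrov--Fenchel inequality in every non-elementary convex cocompact hyperbolic $3$-manifold.
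\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N=\HH^{n+1}/\Gamma$ $(n\geq2)$ be a complete hyperbolic manifold, and let $X_0:M^n\to N$ be a smooth embedding of a closed, possibly disconnected, manifold. For $\alpha>0$ we study the flow
\begin{equation}\label{flow}
\left\{\begin{aligned}
\frac{\partial}{\partial t}X&=(\phi(t)-K^\alpha)\nu,\qquad \phi(t)=\frac1{|M_t|}\int_{M_t}K^\alpha\,d\mu_t,\\
X(\cdot,0)&=X_0.
\end{aligned}\right.
\end{equation}
Here $M_t=X(M,t)$ has outer unit normal $\nu$, principal curvatures $\kappa_i$ and Gauss curvature $K=\kappa_1\cdots\kappa_n$. A tilde will denote the preimage in $\HH^{n+1}$ of a subset of $N$.

\begin{defn}\label{def}
(i) A \emph{core} is a nonempty closed set $\Co\subsetneq N$ with compact boundary such that $\widetilde\Co$ is convex and has no extreme points in $\HH^{n+1}$.

(ii) The core is \emph{thick} if every point of $\partial\widetilde\Co$ is the center of a totally geodesic disc of dimension at least $n/2$ contained in $\widetilde\Co$.

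(iii) A \emph{convex domain} is a closed set $\Omega\supset\Co$ such that $\Omega\setminus\Co$ is relatively compact, $\widetilde\Omega$ is convex, and $\partial\Omega$ is a smooth hypersurface with all $\kappa_i>0$. Its \emph{volume} is $V(\Omega)=|\Omega\setminus\Co|$.
\end{defn}

The basic example of a core is the convex core of a convex cocompact manifold. To work in a single end, one adds the other ends to the convex core. For $n=2$ every core is thick. In higher dimensions, thick cores include closed totally geodesic cores of dimension at least $n/2$, cores with totally geodesic boundary, and cores bounded by the bent hypersurfaces of Johnson and Millson \cite{JM}. The flow \eqref{flow} preserves $V$, and our main result is the following.

\begin{thm}\label{main}
Let $\Co\subset N^{n+1}$ be a thick core and let $M_0$ bound a convex domain. For every $\alpha>0$, the flow \eqref{flow} has a unique smooth solution on $[0,\infty)$. Each $M_t$ bounds a convex domain, and $M_t$ converges smoothly as $t\to\infty$ to a hypersurface of constant Gauss curvature which bounds a convex domain of the same volume.
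\end{thm}

In particular, the theorem applies to every convex domain in every convex cocompact hyperbolic $3$-manifold with nontrivial fundamental group. The number $n/2$ cannot be lowered.

\begin{thm}\label{sharp}
Let $1\leq m<n/2$ and $0<\alpha\leq1$. Let $\Gamma$ be a torsion-free cocompact lattice of $\HH^m\subset\HH^{n+1}$ which acts trivially in the normal directions, and put $\Co=\HH^m/\Gamma$. There is a convex domain for which the smooth convex solution of \eqref{flow} has a finite maximal time $T$, and $\liminf_{t\to T}\operatorname{dist}(M_t,\Co)=0$.
\end{thm}

Volume preserving curvature flows of hypersurfaces go back to Huisken \cite{Hui}. In $\HH^{n+1}$, convergence to a sphere was first proved for horospherically convex initial data \cite{CM,AW}, and then for data with positive sectional curvature \cite{ACW}. Wei, Yang and Zhou \cite{WYZ} showed that convexity suffices for the flow \eqref{flow}, and deduced the Alexandrov--Fenchel inequality between the top quermassintegral and the volume. The full family of these inequalities for convex bodies in $\HH^{n+1}$ has since been proved by Wei and Zhang \cite{WZ}. In all these results the limit or extremal shape is a geodesic sphere, and so is known in advance.

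When $\Gamma$ is nontrivial, the existence of a stationary solution is itself a problem. For $n=2$, Labourie \cite{Lab} proved that hyperbolic ends are foliated by surfaces of constant Gauss curvature. In higher dimensions, Mazzeo and Pacard \cite{MP} constructed constant curvature foliations near infinity under hypotheses on the conformal boundary, and Smith \cite{Smi} obtained foliations by replacing $K$ with the special Lagrangian curvature. For the asymptotic Plateau problem see \cite{RS,GSS}. The difficulty with $K$ itself lies in Pogorelov's singular solutions \cite{Pog}, which also occur in the Lorentzian problem studied by Bonsante and Fillastre \cite{BF}. Theorem \ref{main} produces smooth hypersurfaces of constant Gauss curvature at every volume, from any convex initial datum. Its proof does not use \cite{Lab}.

The argument of \cite{WYZ} places the whole hypersurface in a compact part of one Klein ball, and obtains uniform estimates after identifying the limit as a ball. Neither step is available here. We use the following three estimates instead.

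First, a weighted form of Tso's estimate \cite{Tso}, maximized over an orbit of $\Gamma$, bounds $K$ whenever $\phi$ is bounded. It needs no quantitative convexity, and it leads to a positive lower bound for $\phi$.

Second, this lower bound keeps the hypersurface away from a thick core. We prove this with a conical barrier which opens about a disc in the core. The result is a parabolic counterpart of Caffarelli's theorem \cite{Caf93} that a convex function with Hessian determinant bounded below cannot be affine on a set of dimension at least $n/2$.

Third, away from the core we bound the principal curvatures from below, uniformly in time. This is an intrinsic version of the convexity estimate of \cite{WYZ}, with the Euclidean radius replaced by the distance from the core.

The flow also solves an isoperimetric problem. Let $\W(\Omega)$ be the measure, modulo $\Gamma$, of the set of hyperplanes which meet $\widetilde\Omega$ and lie at positive distance from $\widetilde\Co$; see \S\ref{sec-W}. Then $n\W$ is the relative version of the quermassintegral $\mathcal A_{n-1}$ of \cite{WYZ}.

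\begin{cor}\label{cor-min}
Let $\Co$ be a thick core. For every $V>0$, the functional $\W$ attains its minimum among convex domains of volume $V$, and the boundary of every minimizer has constant Gauss curvature.

If $\Co$ is a closed totally geodesic submanifold of dimension $m$, with $n/2\leq m\leq n$, then the tube of volume $V$ about $\Co$ is the only minimizer. Every solution in Theorem \ref{main} then converges to a tube, exponentially if $m>n/2$.
\end{cor}

In dimension three we obtain an explicit inequality. We write $H=\kappa_1+\dots+\kappa_n$.

\begin{cor}\label{cor-3}
Let $N$ be a non-elementary convex cocompact hyperbolic $3$-manifold with convex core $\Co$, and let $L$ be the length of the bending lamination, that is, the total mean curvature of $\Co$. Every solution in Theorem \ref{main} converges exponentially to the unique convex surface of constant Gauss curvature with the same volume. For a convex domain $\Omega$, put $A_0=2\pi|\chi(\partial\Omega)|$ and define $r>0$ by $V(\Omega)=A_0\int_0^r\cosh^2s\,ds$. Then
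\begin{equation}\label{AF}
\int_{\partial\Omega}H\,d\mu\ \geq\ L+A_0\sinh 2r.
\end{equation}
Equality holds if and only if $\partial\Co$ is a closed totally geodesic surface and $\Omega$ is the $r$-neighborhood of $\Co$.
\end{cor}

As $r\to\infty$ along the Epstein surfaces of the Poincar\'e metric, \eqref{AF} becomes Schlenker's bound $V_R\leq|\Co|-L/4$ for the renormalized volume \cite{Sch}. The relation between Labourie's surfaces and the dual volume, which for $n=2$ is $-\W$ up to a constant, was studied by Mazzoli \cite{Maz}.

Two questions are not settled here. For $n\geq3$ and a general thick core, we do not prove that the limit depends only on the volume. Also, Theorem \ref{sharp} shows that the threshold is optimal, but not that every core below it produces singularities.

In \S\ref{sec-pre} we fix notation and define $\W$. The a priori estimates are proved in \S\ref{sec-est} and long time existence in \S\ref{sec-long}. In \S\ref{sec-conv} we prove Theorem \ref{main} and its corollaries, and in \S\ref{sec-sing} we prove Theorem \ref{sharp}.

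\section{Preliminaries}\label{sec-pre}

In this section $\Co$ is any core, not necessarily thick.

\subsection{The distance from the core}
We regard $\HH^{n+1}$ as the hyperboloid in $\R^{1,n+1}$. In the Klein model centered at a given point, with coordinate $Y\in B_1\subset\R^{n+1}$, convex sets are Euclidean convex sets. The hyperbolic and Euclidean Gauss curvatures of a hypersurface with Euclidean unit normal $\nu_E$ are related by (see \cite[\S3]{WYZ})
\begin{equation}\label{klein}
K=\left(\frac{1-|Y|^2}{1-(Y\cdot\nu_E)^2}\right)^{\frac{n+2}2}K_E.
\end{equation}
Thus lengths, areas and Gauss curvatures in the two metrics are comparable on compact subsets of $B_1$.

Let $\rho$ denote the distance from $\Co$, and also its lift, which is a convex function on $\HH^{n+1}$. Let $x\notin\widetilde\Co$ and $s=\rho(x)$. The hyperplane orthogonal to the shortest segment from $\widetilde\Co$ to $x$ at its initial point supports $\widetilde\Co$. Let $\ell$ be the hyperbolic sine of the signed distance from this hyperplane. It satisfies $\bar\nabla^2\ell=\ell\,\bar g$. In the Klein model centered at $x$, with $\bar\nabla\rho(x)=e_{n+1}$, we have
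\begin{equation}\label{support}
\sinh\rho(Y)\ \geq\ \ell(Y)=\frac{\sinh s+Y_{n+1}\cosh s}{\sqrt{1-|Y|^2}},
\end{equation}
with equality on the normal ray through $x$.

The nearest point projection to $\widetilde\Co$ is equivariant and does not increase distances. Since $\partial\Co$ is compact, we can therefore fix $\iota\in(0,1/4)$ smaller than the injectivity radius at every point of $\overline{N\setminus\Co}$.

Every point of $\widetilde\Co$ is the midpoint of a segment in $\widetilde\Co$. Hence $\Co$ lies in the interior of every convex domain. There are convex domains in every neighborhood of $\Co$. Indeed, \eqref{support} shows that $\sinh^2\rho$ is locally uniformly convex on $\{\rho>0\}$, so it can be approximated on compact sets by smooth functions with positive definite Hessian \cite{GW}. Passing to outer parallel sets, we obtain convex domains of every positive volume.

\subsection{Evolution equations}
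Let $(h_{ij})$ be the second fundamental form and $(b^{ij})$ its inverse. Set
\[
F=K^\alpha,\qquad S=\sum_i\kappa_i^{-1},\qquad \LL=\partial_t-\alpha F\,b^{ij}\nabla_i\nabla_j .
\]
The following local equations along \eqref{flow} are standard; see \cite{AW,WYZ}. In an orthonormal frame,
\begin{align}
\LL F={}&\alpha F(F-\phi)(H-S),\label{ev-F}\\
\LL h^i_j={}&\alpha^2F(b^{kl}\nabla_ih_{kl})(b^{pq}\nabla_jh_{pq})-\alpha F\,b^{kp}b^{lq}\nabla_ih_{kl}\nabla_jh_{pq}\label{ev-h}\\
&+\alpha F(H+S)h^i_j-n\alpha F\big((h^2)^i_j+\delta^i_j\big)+(F-\phi)\big((h^2)^i_j-\delta^i_j\big).\notag
\end{align}
If $f$ is the restriction to $\HH^{n+1}$ of a linear function and $f_\nu=\langle\bar\nabla f,\nu\rangle$, then $\nabla_if_\nu=h_i^j\nabla_jf$ and
\begin{align}
\LL f&=\big(\phi+(n\alpha-1)F\big)f_\nu-\alpha FSf,\label{ev-f}\\
\LL f_\nu&=\big(\phi-(n\alpha+1)F\big)f+\alpha FHf_\nu.\label{ev-u}
\end{align}

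\subsection{The top quermassintegral}\label{sec-W}
We identify oriented hyperplanes $\xi^\perp$ with unit spacelike vectors $\xi$, and measure sets of them by the volume of de Sitter space. Let
\[
\mathcal U=\Big\{\xi:\ \sup_{\widetilde\Co}\,\langle\,\cdot\,,\xi\rangle<0\Big\}.
\]
For $\xi\in\mathcal U$, the sets $\xi^\perp$ and $\widetilde\Co$ are at positive distance, so they have no common ideal point. Hence $\rho|_{\xi^\perp}$ attains its minimum. It does so at a unique point $\pi(\xi)$, and $\xi=\bar\nabla\rho(\pi(\xi))$. Thus $\pi:\mathcal U\to\HH^{n+1}\setminus\widetilde\Co$ is an equivariant homeomorphism with inverse $\bar\nabla\rho$. Define
\[
\mathcal U(\Omega)=\{\xi\in\mathcal U:\ \xi^\perp\cap\widetilde\Omega\neq\emptyset\},\qquad \W(\Omega)=\operatorname{Vol}\big(\mathcal U(\Omega)/\Gamma\big).
\]
The map $\pi$ sends $\mathcal U(\Omega)$ into $\{0<\rho\leq\max_\Omega\rho\}$. So $\W(\Omega)$ is finite, and it tends to zero as $\max_\Omega\rho\to0$.

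The boundary of $\mathcal U(\Omega)$ in $\mathcal U$ is the dual hypersurface $\nu(\partial\widetilde\Omega)$. It has area element $K\,d\mu$ and outer unit normal $X$. Under a normal variation with speed $\eta$ we have $\partial_t\nu=\eta X-\nabla\eta$ in $\R^{1,n+1}$, and therefore
\begin{equation}\label{var}
\frac d{dt}\W=\int_{\partial\Omega}\eta K\,d\mu .
\end{equation}
Let $\bar K$ be the average of $K$, and let $\Omega_t$ be the domain bounded by $M_t$. Along \eqref{flow} we obtain
\begin{equation}\label{mono}
\frac d{dt}\W(\Omega_t)=-\int_{M_t}(K-\bar K)(K^\alpha-\bar K^\alpha)\,d\mu_t\leq0,
\end{equation}
with equality only if $K$ is constant.

\section{A priori estimates}\label{sec-est}

The flow is parabolic at a convex hypersurface, so it has a unique short time solution. Let $[0,T)$ be the maximal interval on which $M_t$ is smooth and bounds a convex domain $\Omega_t$. Constants may depend on $N$, $\Co$, $\alpha$ and $M_0$, but not on $t$. Thickness is used only in \S\ref{sec-dist}.

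\subsection{$C^0$ estimates}

\begin{lem}\label{C0}
Given $V,W>0$, there are positive constants $R,\delta,D,c_1,c_2$ such that every convex domain with $V(\Omega)=V$ and $\W(\Omega)\leq W$ has the following properties.
\begin{enumerate}
\item[(i)] $\rho\leq R$ on $\Omega$.
\item[(ii)] The interior of $\widetilde\Omega$ contains a closed ball $B_{2\delta}(p)$, and every point of the closure of $\{0<\rho\leq R\}\subset\HH^{n+1}$ is within distance $D$ of $\Gamma p$.
\item[(iii)] The numbers $|\partial\Omega|$ and $\int_{\partial\Omega}K\,d\mu$ lie in $[c_1,c_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a=\tanh\iota$ and $\bar\rho=\max_\Omega\rho$. Let $\gamma:[0,\bar\rho]\to\widetilde\Omega$ be the shortest segment from $\widetilde\Co$ to a point where $\rho=\bar\rho$.

(i) For an integer $s\in[1,\bar\rho-1]$, use the Klein model centered at $\gamma(s)$ and consider the hyperplanes
\[
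Y_{n+1}=v\cdot(Y_1,\dots,Y_n)+v_0,\qquad |v|,|v_0|\leq\varepsilon .
\]
Each of them meets $\gamma$ at $(0,v_0)$. Since $\coth s<3/2$, \eqref{support} gives, on such a hyperplane,
\[
\frac{\sinh\rho}{\sinh s}\geq\frac{1-3\varepsilon}{\sqrt{1-a^2}}\quad\text{where }|Y|=a,\qquad
\frac{\sinh\rho}{\sinh s}\leq\frac{1+2\varepsilon}{\sqrt{1-\varepsilon^2}}\quad\text{at }(0,v_0).
\]
For small $\varepsilon=\varepsilon(a)$, the convex function $\rho$ thus attains its minimum over the hyperplane in $B_\iota(\gamma(s))$, where it is positive. So these hyperplanes, suitably oriented, belong to $\mathcal U(\Omega)\cap\pi^{-1}(B_\iota(\gamma(s)))$. They form a set of volume $c(a)>0$. The balls $B_\iota(\gamma(s))$ embed disjointly in $N$, and hence $\W(\Omega)\geq c(a)(\bar\rho-2)$.

(ii) The closure of $\{0<\rho\leq R\}$ in $N$ is compact. Cover it by $J$ embedded balls of radius $\iota$. One of them meets $\Omega$ in a convex set of volume at least $V/J$, and such a set contains a ball of definite radius. The bound $D$ follows from compactness.

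(iii) The upper bounds follow from this covering and \eqref{klein}, since a convex hypersurface in the Euclidean unit ball has bounded area and bounded total curvature. At a boundary point, $\widetilde\Omega$ contains a cone of definite size by (ii), and its complement contains an open half-space. The relative isoperimetric inequality then bounds the area from below.

Finally, $\bar\rho\geq\rho_0(V)>0$, because $|\{0<\rho\leq s\}|\to0$ as $s\to0$. In the Klein model centered at $\gamma(\bar\rho)$, \eqref{support} shows that
\[
Y_{n+1}\leq-\tfrac12\tanh\rho_0\,|Y|^2\quad\text{on }\widetilde\Omega .
\]
If $|v|<\frac12a\tanh\rho_0$, the function $Y_{n+1}+v\cdot(Y_1,\dots,Y_n)$ therefore attains its maximum over $\widetilde\Omega$ in $\{|Y|<a\}$. So the Euclidean Gauss image of this part of the boundary has measure bounded below, and \eqref{klein} bounds $\int K\,d\mu$ from below.
\end{proof}

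By \eqref{mono}, the lemma applies to all $\Omega_t$ with the same constants. Put $\tau_0=\delta\tanh^{n\alpha}\delta$. If $p$ is the point given by (ii) at time $t_0$, then
\begin{equation}\label{ball}
B_\delta(q)\subset\widetilde\Omega_t\qquad\text{for all }q\in\Gamma p\text{ and }t\in[t_0,t_0+\tau_0]\cap[0,T).
\end{equation}
To see this, let the radius of $B_{2\delta}(q)$ decrease with speed $\coth^{n\alpha}\delta$. At a first contact with $\widetilde M_t$ we would have $K\leq\coth^n\delta$. The hypersurface would then move inward more slowly than the ball, since $\phi>0$, and this is impossible.

\subsection{Upper bound of Gauss curvature}

\begin{prop}\label{tso}
If either $\phi$ or $S$ is uniformly bounded above on $[0,T)$, then so is $K$.
\end{prop}

\begin{proof}
Work on a time interval as in \eqref{ball}. For $q\in\Gamma p$ put $f_q=\cosh d(\cdot,q)$ and $u_q=(f_q)_\nu$. The function $u_q$ is the hyperbolic sine of the distance from $q$ to the tangent hyperplane, so $2c:=\sinh\delta\leq u_q\leq f_q$. Define
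\[
Q_q=\frac{F}{(u_q-c)\sqrt{f_q}},\qquad Z(t)=\sup_{q\in\Gamma p}\ \sup_{\widetilde M_t}Q_q .
\]
At each point, $Q_q\leq F/(c\sqrt{f_q})$ for every $q$, while $Q_q\geq F\cosh^{-3/2}D$ for some $q$. So only pairs with $f_q\leq c^{-2}\cosh^3D$ matter, and these form a compact set modulo $\Gamma$. It follows that the supremum is attained, that $Z$ is locally Lipschitz, and that $Z$ is comparable to $\max F$.

Fix a maximizing pair and drop the index $q$. At this point $F\geq cZ$ and
\[
\nabla\log F=\nabla\log(u-c)+\tfrac12\nabla\log f .
\]
Write $|\cdot|_b$ for the norm defined by $b^{ij}$. The gradient terms in $\LL\log Q$ are $\alpha F$ times
\[
|\nabla\log F|_b^2-|\nabla\log(u-c)|_b^2-\tfrac12|\nabla\log f|_b^2
=\frac{|\nabla f|^2}{(u-c)f}-\tfrac14|\nabla\log f|_b^2\leq C,
\]
where we used $\nabla_iu=h_i^j\nabla_jf$. Now apply \eqref{ev-F}, \eqref{ev-f} and \eqref{ev-u}, and discard the negative multiples of $\phi$. At the maximum we get
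\begin{equation}\label{tso1}
\partial_t\log Q\leq-\frac{\alpha c}{u-c}FH+\alpha\Big(\phi-\frac F2\Big)S+CF .
\end{equation}
If $\phi$ is bounded, the middle term is negative once $Z$ is large. If $S$ is bounded, that term is at most $CZ$, because $\phi\leq\max F$. Since $H\geq nF^{1/(n\alpha)}$, in both cases there are constants $Z_0,c'>0$ such that
\[
Z'\leq-c'Z^{2+\frac1{n\alpha}}\qquad\text{almost everywhere on }\{Z\geq Z_0\}.
\]
Hence $Z(t)\leq\max\{Z_0,Z(t_0)\}$ and $Z(t)\leq\max\{Z_0,C(t-t_0)^{-\frac{n\alpha}{n\alpha+1}}\}$. For $t\leq\tau_0$ we use the first bound with $t_0=0$. For larger $t$ we use the second with $t_0=t-\tau_0$.
\end{proof}

\begin{cor}\label{phi}
There is $\phi_0>0$ such that $\phi\geq\phi_0$ on $[0,T)$.
\end{cor}

\begin{proof}
For $\alpha\geq1$, Jensen's inequality and Lemma \ref{C0} give $\phi\geq(c_1/c_2)^\alpha$. For $\alpha<1$ they give $\phi\leq(c_2/c_1)^\alpha$. Proposition \ref{tso} then yields a bound $K\leq K_1$, and so $\phi\geq K_1^{\alpha-1}\bar K\geq K_1^{\alpha-1}c_1/c_2$.
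\end{proof}

\subsection{Distance from a thick core}\label{sec-dist}

\begin{prop}\label{sep}
If $\Co$ is thick, there is $\varepsilon_0>0$ such that $\rho\geq\varepsilon_0$ on $M_t$ for all $t\in[0,T)$.
\end{prop}

\begin{proof}
Fix $\tau\in(0,\tau_0]$ with $\tau<T$. We show that for each $o\in\partial\widetilde\Co$ there is $\varepsilon(o)>0$ such that
\begin{equation}\label{claim}
B_{\varepsilon(o)}(o)\subset\widetilde\Omega_{t_0+\tau}\qquad\text{whenever }0\leq t_0<T-\tau .
\end{equation}
Finitely many of these balls cover $\partial\Co$, so \eqref{claim} gives the estimate on $[\tau,T)$. On $[0,\tau]$ the estimate follows from compactness.

\emph{Step 1. Coordinates.} Put $d=\lceil n/2\rceil\leq n-1$ and use the Klein model centered at $o$. By thickness, $\widetilde\Co$ contains the Euclidean disc of some radius $a<1$ about the origin in a subspace $\R^d$. By Lemma \ref{C0}(ii) and \eqref{ball}, we can decrease $a$, independently of $t_0$, so that the following holds. There is a point $P$ at distance at least $a$ from $\R^d$ such that the Euclidean ball of radius $a$ about $P$ lies in $\widetilde\Omega_t$ for all $t\in[t_0,t_0+\tau]$.

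Let $E$ be a linear isometry from $\R^{n-d}$ onto the orthogonal complement of $\R^d\oplus\R P$. Introduce coordinates $(x,y,z)\in\R^d\times\R^{n-d}\times\R$ by
\[
Y=\tfrac1{20}\,(ax+aEy-zP).
\]
This linear map and its inverse are bounded in terms of $a$. Every point of the wedge
\[
\mathcal Q=\{|x|\leq1,\ |y|\leq-z\leq6\}
\]
is a convex combination of a point of the disc, a point of the ball about $P$, and the origin, which has positive weight. The origin is an interior point of $\widetilde\Omega_t$. Hence $\mathcal Q$ lies in the interior of $\widetilde\Omega_t$ for $t\in[t_0,t_0+\tau]$.

The box $\{|x|\leq1,\ |y|\leq1,\ |z|\leq6\}$ lies in $\{|Y|\leq1/2\}$. By \eqref{klein}, there is $C_1=C_1(a,n)$ such that a moving graph $z=w(x,y,t)$ in this box has hyperbolic normal speed at most $C_1|\partial_tw|$. Moreover, its Gauss curvature is at most $C_1\det(-D^2w)$ wherever $D^2w\leq0$.

\emph{Step 2. The barrier.} Choose $\beta,\gamma\in(0,1)$ so small that
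\begin{equation}\label{choice}
(7^nC_1\gamma)^\alpha<\frac{\phi_0}2,\qquad \frac{2C_1\beta}\tau<\frac{\phi_0}2 .
\end{equation}
For $t\in[t_0,t_0+\tau]$, let $\Sigma_t$ be the graph over $\{|x|\leq1,\ |y|\leq\beta\}$ of
\[
w(x,y,t)=-\Big(1+2|x|^2-\frac{2(t-t_0)}\tau\Big)|y|-2\beta^{-\gamma}|y|^{1+\gamma}.
\]
Then $-5\leq w\leq1$. We have $w\leq-|y|$ if $t=t_0$, if $|x|=1$, if $|y|=\beta$, or if $y=0$. All these points of the graph lie in $\mathcal Q$.

Suppose that $\Sigma_t$ meets $\widetilde M_t$ at some first time. The contact occurs at a point with $|x|<1$ and $0<|y|<\beta$, where $w$ is smooth. The outer normal of $\widetilde\Omega_t$ points upward there, because $(x,y,-6)$ is an interior point. Since $\Sigma_t\subset\widetilde\Omega_t$, the second fundamental form of $\Sigma_t$ dominates that of $\widetilde M_t$. In particular, $-D^2w$ is positive definite at the contact point.

We have $-D_x^2w=4|y|I_d$. The radial eigenvalue of $-D_y^2w$ is
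\[
2\gamma(1+\gamma)\beta^{-\gamma}|y|^{\gamma-1}\leq\frac{4\gamma}{|y|},
\]
and its other $n-d-1$ eigenvalues are at most $7/|y|$. Fischer's determinant inequality and the condition $2d\geq n$ give
\[
\det(-D^2w)\leq\det(-D_x^2w)\det(-D_y^2w)\leq7^n\gamma\,|y|^{2d-n}\leq7^n\gamma .
\]
By \eqref{choice} and Corollary \ref{phi}, $\widetilde M_t$ moves outward at the contact point with speed greater than $\phi_0/2$, while $\Sigma_t$ has speed less than $\phi_0/2$. This cannot happen at a first contact. Hence $\Sigma_{t_0+\tau}\subset\widetilde\Omega_{t_0+\tau}$.

\emph{Step 3. Conclusion.} Put $\sigma=4^{-1/\gamma}\beta$. For $|y|=\sigma$ we have $w(0,y,t_0+\tau)=\sigma/2$. By convexity, $\widetilde\Omega_{t_0+\tau}$ contains the midpoint $(0,0,\sigma/2)$ of the points $(0,\pm y,\sigma/2)$. The convex hull of this point and $\mathcal Q$ is a neighborhood of the origin whose size does not depend on $t_0$. This proves \eqref{claim}.
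\end{proof}

\subsection{Preserving convexity}

\begin{prop}\label{conv}
If $\rho\geq\varepsilon_0>0$ on $M_t$ for all $t\in[0,T)$, then the principal curvatures have a uniform positive lower bound on $[0,T)$.
\end{prop}

\begin{proof}
Let $\kappa_1$ be the smallest principal curvature and write $r_i=1/\kappa_i$. Consider
\[
G=\log r_1+\frac\Lambda2\sinh^2\rho,\qquad \Lambda=\frac{n\alpha+2}{\alpha\sinh^2\varepsilon_0}.
\]
Suppose that the maximum of $G$ over $M\times[0,T']$, where $T'<T$, is attained at a positive time. Lift a neighborhood of the maximum point to $\HH^{n+1}$ and choose a principal frame at that point. As usual, we may replace $r_1$ by its smooth lower support $b^1_1$. By \eqref{support}, we may also replace $\sinh\rho$ by $\ell$.

At this point,
\[
\LL b_1^1=-r_1^2\,\LL h_1^1-2\alpha Fr_1^2\sum_{k,l}r_kr_l(\nabla_kh_{1l})^2 .
\]
Using \eqref{ev-h} and the Codazzi equation, we find
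\begin{align*}
\LL\log b_1^1\leq{}&-\alpha Fr_1\sum_{k,l}r_kr_l(\nabla_1h_{kl})^2+\alpha Fr_1^2\sum_kr_k(\nabla_kh_{11})^2\\
&-\alpha F(H+S)+n\alpha F(\kappa_1+r_1)+(F-\phi)(r_1-\kappa_1).
\end{align*}
The terms with $l=1$ in the first sum cancel the second sum. Since $H\geq n\kappa_1$, it follows that
\[
\LL\log b_1^1\leq(n\alpha+1)Fr_1-\phi(r_1-\kappa_1).
\]
By \eqref{ev-f} and Lemma \ref{C0}(i),
\[
\LL\big(\tfrac12\ell^2\big)\leq\ell\,\LL\ell\leq C(\phi+F)-\alpha Fr_1\sinh^2\varepsilon_0 .
\]
Adding these inequalities at the maximum gives
\begin{equation}\label{conv1}
0\leq F(C\Lambda-r_1)+\phi\,(C\Lambda+\kappa_1-r_1).
\end{equation}
Both $F$ and $\phi$ are positive, so $r_1\leq C\Lambda+1$ there. Since $\rho\leq R$, this bounds $G$, and hence $r_1$, independently of $T'$.
\end{proof}

\section{Long time existence}\label{sec-long}

The estimates above show that, for any core, the only obstruction to smooth existence is approach to the core.

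\begin{thm}\label{long}
Let $\Co$ be any core, and suppose that $\inf_{t<T}\operatorname{dist}(M_t,\Co)>0$. Then $T=\infty$, the principal curvatures of $M_t$ stay in a compact subset of $(0,\infty)$, and all derivatives of the second fundamental form are uniformly bounded. The hypothesis holds if $\Co$ is thick.
\end{thm}

\begin{proof}
The last statement is Proposition \ref{sep}. Proposition \ref{conv} bounds $S$, and Proposition \ref{tso} then bounds $K$. Hence all $\kappa_i$ lie in a fixed compact subset of $(0,\infty)$.

In the Klein model centered at any of its points, and on a space-time neighborhood of fixed size, the solution is therefore the graph of a uniformly convex function with bounded second derivatives and bounded time derivative. In these coordinates \eqref{ev-F} is a uniformly parabolic equation with bounded coefficients. By the Krylov--Safonov estimate \cite{Lie}, $F$ is uniformly H\"older continuous.

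At each fixed time, \eqref{klein} is now a Monge--Amp\`ere equation with a positive H\"older continuous right hand side. Caffarelli's estimate \cite{Caf90} gives a uniform $C^{2,\beta}$ bound in space for some $\beta\in(0,1)$. By interpolation, the second derivatives are H\"older continuous in time, and so is $\phi$. Parabolic Schauder theory then gives uniform bounds of all orders.

If $T$ were finite, $M_t$ would converge smoothly to the boundary of a convex domain as $t\to T$, and the flow could be continued. So $T=\infty$.
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}\label{sec-conv}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{long}, the solution exists for all time and the hypersurfaces $M_t$ form a precompact family in the smooth topology. Since $K$ stays in a compact subset of $(0,\infty)$, we have
\begin{equation}\label{diss}
\frac d{dt}\W(\Omega_t)\leq-c\|K-\bar K\|_{L^2}^2,\qquad \|\phi-K^\alpha\|_{L^2}\leq C\|K-\bar K\|_{L^2}.
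\end{equation}
As $\W\geq0$, there are times $t_i\to\infty$ along which $M_{t_i}$ converges smoothly to a hypersurface $M_\infty$ of constant Gauss curvature $\lambda_\infty$. It bounds a convex domain $\Omega_\infty$ of the initial volume $V_0$. The function $e(t)=\W(\Omega_t)-\W(\Omega_\infty)$ decreases to zero.

To obtain full convergence we use Simon's method \cite{Sim}. Write nearby hypersurfaces as normal graphs of functions $w$ over $M_\infty$, and put
\[
\mathcal E(w,\lambda)=\W(w)-\lambda\big(V(w)-V_0\big).
\]
By \eqref{var}, the $L^2$ gradient of $\mathcal E$ is
\[
\mathcal M(w,\lambda)=\Big((K(w)-\lambda)\prod_i(\cosh w+\kappa_i^\infty\sinh w),\ \ V_0-V(w)\Big),
\]
where $\kappa_i^\infty$ are the principal curvatures of $M_\infty$. This is an analytic map from a neighborhood of $(0,\lambda_\infty)$ in $C^{2,\beta}\times\R$ to $C^\beta\times\R$, and it vanishes at $(0,\lambda_\infty)$. Its derivative there is a scalar elliptic operator up to terms of finite rank, so it is Fredholm of index zero.

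Under these hypotheses the \L ojasiewicz--Simon inequality \cite{FM} gives $\theta\in[1/2,1)$ such that
\[
|\mathcal E(w,\lambda)-\mathcal E(0,\lambda_\infty)|^\theta\leq C\|\mathcal M(w,\lambda)\|_{C^\beta\times\R}
\]
near $(0,\lambda_\infty)$. We apply it with $\lambda=\bar K(t)$, and interpolate between the $L^2$ norm and the uniform higher order bounds. For any fixed $\theta'\in(\theta,1)$ we get $e^{\theta'}\leq C\|K-\bar K\|_{L^2}$, as long as $M_t$ stays in a fixed $C^{2,\beta}$ neighborhood of $M_\infty$.

If $e$ vanishes at a finite time, the flow is stationary afterwards. Otherwise \eqref{diss} gives
\[
\|\partial_tw\|_{L^2}\leq-C\frac d{dt}e^{1-\theta'} .
\]
Hence $\|w(t)\|_{L^2}\leq\|w(t_i)\|_{L^2}+Ce(t_i)^{1-\theta'}$ for $t\geq t_i$, until $M_t$ leaves the neighborhood. The right side tends to zero as $i\to\infty$. By interpolation, $M_t$ never leaves the neighborhood when $i$ is large, and $w(t)\to0$ smoothly. \qed

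\medskip
We record a criterion for exponential convergence. Suppose that $S>H$ on $M_\infty$. Since $\min F\leq\phi\leq\max F$, equation \eqref{ev-F} gives for large $t$
\[
\frac d{dt}\max F\leq-c(\max F-\phi),\qquad \frac d{dt}\min F\geq c(\phi-\min F).
\]
So the oscillation of $F$, and with it the speed, decays exponentially. By interpolation, the convergence is exponential in every $C^k$ norm.

\subsection{Proof of Corollary \ref{cor-min}}
Take a minimizing sequence of volume $V$. By Theorem \ref{main} and \eqref{mono}, we may assume that each member has constant Gauss curvature. Lemma \ref{C0} applies with constants independent of the member, and shows that $c_1/c_2\leq K\leq c_2/c_1$.

Regard each member as a stationary solution of \eqref{flow} with $\alpha=1$. Then \eqref{claim}, with $\tau=\tau_0$ and $\phi_0=c_1/c_2$, gives a uniform lower bound for $\rho$. Inequality \eqref{conv1} at a maximum of $G$ gives a uniform lower bound for the principal curvatures. The higher order estimates follow as in Theorem \ref{long}, so a subsequence converges smoothly to a minimizer. By \eqref{mono}, every minimizer has constant Gauss curvature.

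Now let $\Co$ be closed and totally geodesic of dimension $m\geq n/2$. The tube of radius $r$ has principal curvatures $\tanh r$ with multiplicity $m$ and $\coth r$ with multiplicity $n-m$. Let $M$ bound a convex domain and have constant Gauss curvature $\lambda$. Comparison at the extrema of $\rho|_M$ gives
\[
\tanh^{2m-n}\big(\max_M\rho\big)\leq\lambda\leq\tanh^{2m-n}\big(\min_M\rho\big).
\]
If $2m>n$, then $\rho$ is constant on $M$. If $2m=n$, then $\lambda=1$, and $M$ is connected and touches a tube of the same Gauss curvature from one side. The strong maximum principle shows that $M$ is this tube. This identifies the minimizers and the limits of the flow. On a tube $S-H=(2m-n)(\coth r-\tanh r)$, so the convergence is exponential when $2m>n$. \qed

\subsection{Proof of Corollary \ref{cor-3}}
Since $N$ is non-elementary, $\chi(\partial\Omega)<0$. If $K\equiv\lambda$ on $\partial\Omega$, the Gauss--Bonnet theorem gives
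\begin{equation}\label{GB}
(1-\lambda)|\partial\Omega|=A_0,
\end{equation}
and so $\lambda<1$.

\emph{Uniqueness.} We use the classical comparison with parallel surfaces, as in \cite{Lab}. Let $\partial\Omega_1$ and $\partial\Omega_2$ have constant curvatures $\lambda_1\leq\lambda_2$. Suppose that $\Omega_1\not\subset\Omega_2$. Then $\partial\Omega_1$ touches, from inside, the outer parallel surface of $\partial\Omega_2$ at some distance $s>0$. With $\sigma=\tanh s$, and $H$ the mean curvature of $\partial\Omega_2$, this gives
\[
\lambda_1\geq\frac{\lambda_2+\sigma H+\sigma^2}{1+\sigma H+\sigma^2\lambda_2}>\lambda_2,
\]
a contradiction. So the domains of constant Gauss curvature are nested. Together with Corollary \ref{cor-min}, this shows that for each $v>0$ there is exactly one such domain $D_v$ of volume $v$. It is the unique minimizer of $\W$ at this volume. Denote its curvature by $\lambda(v)$. On $\partial D_v$ we have $S-H=H(1-\lambda)/\lambda>0$, so the flow converges exponentially.

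\emph{A lower bound for $\W$.} The linearization of $K$ at $\partial D_v$ is
\[
\psi\longmapsto-\lambda b^{ij}\nabla_i\nabla_j\psi+(1-\lambda)H\psi ,
\]
which is invertible. By the implicit function theorem and uniqueness, the domains $D_v$ form a smooth family. When it is parametrized by $\lambda$, its normal speed $\psi$ is mapped to $1$ by this operator, so $\psi>0$ by the maximum principle. Differentiating \eqref{GB} and using $H\geq2\sqrt\lambda$, we obtain
\begin{equation}\label{dv}
2\sqrt\lambda\,\frac{dv}{d\lambda}\leq\int_{\partial D_v}H\psi\,d\mu=\frac{A_0}{(1-\lambda)^2}.
\end{equation}
With $\lambda=\tanh^2s$, this says that $dv/ds\leq A_0\cosh^2s$. Define $r(v)$ by $v=A_0\int_0^{r(v)}\cosh^2s\,ds$. Integration gives $\lambda(v)\geq\tanh^2r(v)$. For a convex domain $\Omega$ of volume $V$, it follows from \eqref{var} and $\W\geq0$ that
\begin{equation}\label{Wlow}
\W(\Omega)\geq\W(D_V)\geq\int_0^V\lambda(v)\,dv\geq A_0\int_0^{r}\sinh^2s\,ds .
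\end{equation}

\emph{The inequality.} Under a normal variation with speed $\eta$, the derivative of $\int H\,d\mu$ is $\int(2K+2)\eta\,d\mu$. Hence $\int H\,d\mu-2V-2\W$ is constant along smooth families. Every convex domain is joined to some $D_v$ by the flow, so this constant is the same for all convex domains. Let $\Omega$ shrink to $\Co$. Then $V$ and $\W$ tend to zero, and $\int H\,d\mu\to L$ by the weak continuity of curvature measures \cite{Ver}, applied locally in $\HH^3$. Therefore
\[
\int_{\partial\Omega}H\,d\mu=L+2V(\Omega)+2\W(\Omega),
\]
and \eqref{AF} follows from \eqref{Wlow}.

If equality holds, then $\Omega=D_V$ and $\lambda(v)=\tanh^2r(v)$ for $v\leq V$. So \eqref{dv} is an equality, and each $\partial D_v$ with $v\leq V$ is umbilic. Then $\psi$ is constant on each of these surfaces, and they are parallel. At a point farthest from $\Co$, \eqref{support} gives $\tanh^2\rho\leq\lambda(v)$, so $D_v\to\Co$ as $v\to0$. Hence $\partial\Co$ is a closed totally geodesic surface and $\Omega$ is the $r$-neighborhood of $\Co$. The converse is a direct computation. \qed

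\section{Proof of Theorem \ref{sharp}}\label{sec-sing}

We use an outer barrier modelled on Pogorelov's example. A related barrier for a Euclidean flow appears in \cite{LSW}.

The manifold is $N=\Co\times\HH^{n+1-m}$ with metric $\cosh^2\rho\,g_\Co+g_{\HH^{n+1-m}}$. On the second factor we use Klein coordinates $(y,z)\in\R^{n-m}\times\R$, with the core at the origin. Let $Q$ be a smooth body in this factor, with positive principal curvatures and with the origin in its interior. Then $\Co\times Q$ is a convex domain. Its principal curvatures are those of $\partial Q$, together with $\tanh\rho\,\langle\partial_\rho,\nu\rangle$ with multiplicity $m$. In the Euclidean ball $B_{3/4}$ we therefore have
\begin{equation}\label{prod}
C^{-1}s_E^mK_E\leq K\leq Cs_E^mK_E,
\end{equation}
where $s_E$ and $K_E$ are the Euclidean support function and Gauss curvature of $\partial Q$. For such domains \eqref{flow} reduces to a parabolic flow of $Q$. By uniqueness, $\Omega_t=\Co\times Q_t$ for all $t<T$.

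Let $Q_*=\{|y|\leq-z\leq1/4\}$. Choose $Q_0$ so that it contains $Q_*$ in its interior and lies in the Euclidean $\varepsilon$-neighborhood of $Q_*$. As long as $Q_t\subset B_{3/4}$, the total curvature of $M_t$ is bounded by \eqref{prod}. Its area is bounded below by the isoperimetric inequality, since the volume is preserved. As $\alpha\leq1$, we obtain $\phi\leq\bar K^\alpha\leq\Phi$, with $\Phi$ independent of $\varepsilon$. The outward speed is then at most $\Phi$. So, for $\varepsilon+\Phi t\leq1/4$,
\begin{equation}\label{cone}
Q_t\subset B_{3/4}\cap\{z\leq-|y|+2(\varepsilon+\Phi t)\}.
\end{equation}

Since $2m<n$, we can fix $\theta$ with $1<\theta<2-2m/n$. For $\sigma>0$ put
\[
w_\sigma(y)=2\sigma-\varrho^\theta,\qquad \varrho=\big(|y|^2+\sigma^{2/\theta}\big)^{1/2}.
\]
A direct calculation gives $w_\sigma\geq\sigma-|y|^\theta$ and $1\leq\partial_\sigma w_\sigma\leq2$, as well as
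\[
-D^2w_\sigma\geq\theta(\theta-1)\varrho^{\theta-2}I,\qquad w_\sigma-y\cdot Dw_\sigma\geq(\theta-1)\varrho^\theta .
\]
Consider the product of $\Co$ with the graph of $w_\sigma$, in the region $\varrho\leq1/4$. If $\sigma$ decreases at unit rate, this hypersurface moves with speed at most a constant $C_2$. By \eqref{prod}, its Gauss curvature is at least $c\varrho^{\,n\theta-2(n-m)}$, and the exponent is negative. We can therefore fix $\beta\in(0,1/8)$ with $\beta^\theta\leq\beta/2$ such that $K^\alpha>\Phi+C_2$ on this hypersurface wherever $\varrho\leq2\beta$.

Choose $\sigma_0\in(0,\beta^\theta)$ with $(1+2\Phi)\sigma_0<\beta/2$, and then $\varepsilon<\sigma_0/2$. For $t<\min\{T,\sigma_0\}$, let $\Sigma_t$ be the graph of $w_{\sigma_0-t}$ over $\{|y|\leq\beta\}$. On this graph $\varrho\leq2\beta$. By \eqref{cone}, $\Sigma_0$ lies strictly above $Q_0$, and the boundary of $\Sigma_t$ stays strictly above $Q_t$.

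At a first interior contact, the Gauss curvature of $M_t$ would be at least that of $\Co\times\Sigma_t$. Then $M_t$ would move inward with speed $K^\alpha-\phi>C_2$, faster than the barrier, which is impossible. Since $w_\sigma(0)=\sigma$, we conclude that $(0,\sigma_0-t)\notin Q_t$.

If $T>\sigma_0$, the origin would not be an interior point of $Q_{\sigma_0}$, although $\Omega_{\sigma_0}$ is a convex domain. Hence $T\leq\sigma_0$. Theorem \ref{long} now gives $\liminf_{t\to T}\operatorname{dist}(M_t,\Co)=0$. \qed

\end{document}
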